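\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Strong eigenstate thermalization for the\\ self-dual kicked Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
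\maketitle

\begin{abstract}
  We prove the strong eigenstate thermalization hypothesis for the self-dual
  kicked Ising chain in a random or quasi-periodic longitudinal field. The
  observables are arbitrary spatial averages of local operators, and the
  disorder may have any non-zero strength. Specifically, every eigenstate of a
  long chain is close to the infinite-temperature state on all but a vanishing
  fraction of the intervals of a given length. The same holds, at most times,
  for the evolution of every initial state. The proof majorizes an expectation
  value by the square of an ergodic average along a light ray, and uses a
  Kramers--Wannier duality between neighbouring rays to show that this
  majorant does not depend on the state.

  We also show that the disorder cannot be dispensed with: in a uniform field
  of any strength, every chain of even length has an explicit non-thermal
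  eigenstate.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The eigenstate thermalization hypothesis (ETH) is the accepted explanation of
why isolated many-body quantum systems reach equilibrium \cite{Deu91,Sre94}. It
says that local measurements cannot distinguish an eigenstate of a large
chaotic system from a thermal state. For a periodically driven system the
thermal state is the one at infinite temperature. The weak form of the
hypothesis allows a vanishing fraction of exceptional eigenstates, and is known
for broad classes of translation-invariant systems, integrable ones included
\cite{BKL10,Mor16}. The strong form allows no exceptions, and this is what one
needs in order to treat arbitrary initial states. It has numerical support
\cite{KIH14}, and it has been proved for Wigner matrices \cite{CES21} and,
recently, for specially constructed Clifford circuits \cite{IK25,Tsu26}, whose
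dynamics reduces to linear algebra over a finite field.

Among interacting models without such a reduction, the best understood is the
kicked Ising chain \cite{Pro02} at its self-dual point \cite{AWGG16}, the
prototype of the dual-unitary circuits reviewed in \cite{BCP25}. Bertini, Kos
and Prosen \cite{BKP18} showed that, with independent random fields, its
spectral form factor has random matrix behaviour in the limit of long chains.
Its infinite-temperature correlations can be computed \cite{BKP19b}, and
relaxation to equilibrium is known for special ``solvable'' initial states
\cite{BKP19a,PBCP20}. Much less is known about eigenstates. For dual-unitary
circuits, Fritzsch and Prosen \cite{FP21} obtained the second moment of the
matrix elements of certain observables, but this is an average over the
spectrum and does not see exceptional states. Such states can occur: Logari\'c
{\em et al} \cite{LDPG24} built mixing dual-unitary circuits with non-thermal
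eigenstates, or scars. Even for translation-invariant Clifford automata, the
relaxation theorems of \cite{GUWZ10,KR26} restrict the initial state.

Whether this standard model of many-body chaos satisfies the strong ETH has
therefore been an open question. Indeed, we know of no published proof of the
hypothesis for any non-Clifford nearest-neighbour circuit of bounded depth.
Here we answer the question for spatial averages of local observables.

Our starting point is the proof of quantum ergodicity for graphs given by
Berkolaiko, Keating and Smilansky \cite{BKS07}. They majorize the quantum
variance by the normalized trace of the square of a time average, show that for
a large system this majorant is {\em exactly\/} a quantity governed by the
$L^2$ ergodic theorem, and let the averaging time grow last. The trace arises
from a sum over all eigenvectors, so exceptional ones remain possible. We apply
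the same scheme to a single state, averaging along a light ray. The square of
the average then falls into a smaller algebra than the observable itself, and
on that algebra the state is already known, by induction, to equal the trace.

To describe the result, let $U$ be the evolution operator over one period of a
self-dual chain of $L$ spins. For a density matrix $\rho$, let $\rho_{x,r}$ be
its reduction to the sites $x,\dots,x+r-1$, and put
\begin{equation}
  \label{eq:Delta}
  \Delta_r(\rho)=\frac1L\sum_{x=1}^L\big\|\rho_{x,r}-2^{-r}I\big\|_1 .
\end{equation}
Suppose that the fields are independent and identically distributed, with any
law that has no atoms. We prove that almost surely, for every $r$,
\begin{equation}
  \label{eq:main}
  \lim_{L,N\to\infty}\ \sup_\rho\ \frac1N\sum_{t=0}^{N-1}
  \Delta_r\big(U^t\rho\,U^{-t}\big)=0 .
\end{equation}
The supremum is over all states, and no relation between $L$ and $N$ is
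required. Consequently, if $\{\psi_j\}$ is any orthonormal eigenbasis of $U$
and $O_x$ are any operators of norm at most one acting on the sites
$x,\dots,x+r-1$, then
\begin{equation}
  \label{eq:eth}
  \max_{j,l}\ \frac1L\sum_{x=1}^L
  \big|\langle\psi_j,O_x\psi_l\rangle-\delta_{jl}\tr O_x\big|\to0
  \qquad\mbox{as }L\to\infty .
\end{equation}
Throughout, $\tr$ is the normalized trace. Both statements also hold for
explicit quasi-periodic fields. The average over $x$ is part of the result: we
exclude exceptional eigenstates, but not a vanishing fraction of exceptional
positions within an eigenstate.

For a uniform field we show that (\ref{eq:eth}) is false. Whatever the value of
the field, every chain of even length has an eigenstate with
$\Delta_2\geq1/4$.

The model and the condition on the fields are given in
Section~\ref{sec:model}. Section~\ref{sec:ensembles} passes to the infinite
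chain, and Section~\ref{sec:rays} describes the observables carried by light
rays. The majorant is introduced in Section~\ref{sec:variance}, where the
problem is reduced to two statements. These are proved in
Sections~\ref{sec:tracial} and \ref{sec:order} and combined in
Section~\ref{sec:completion}. Section~\ref{sec:scars} treats the uniform field,
and Section~\ref{sec:discussion} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kicked Ising chains}
\label{sec:model}

Consider $L\geq3$ spins $\frac12$ on a ring, with Pauli matrices $X_x,Z_x$ at
the site $x$. Fix a real sequence $h_1,h_2,\dots$. One period of the kicked
Ising evolution is
\begin{equation*}
  U_{\rm KI}=\exp\Big(-i\sum_{x=1}^L(JZ_xZ_{x+1}+h_xZ_x)\Big)
  \exp\Big(-ib\sum_{x=1}^LX_x\Big).
\end{equation*}
The chain is {\em self-dual\/} when $J=b=\pi/4$.

We work with $U=G^{-1}U_{\rm KI}G$, where $G=\diag(1,i)^{\otimes L}$. This
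change of basis acts site by site, so it does not affect (\ref{eq:main}) or
(\ref{eq:eth}). Let $H=\prod_x(X_x+Z_x)/\sqrt2$, and let $CZ_{x,y}$ be the
matrix $\diag(1,1,1,-1)$ on the sites $x,y$. At the self-dual point the kick
equals $G^{-1}HG^{-1}$, and $\exp(-iJ\sum Z_xZ_{x+1})$ is a scalar multiple of
$G^2\prod CZ_{x,x+1}$. Up to a phase, which we drop, we then have
\begin{equation}
  \label{eq:DH}
  U=DH,\qquad D=\prod_xCZ_{x,x+1}\prod_xe^{-ih_xZ_x}.
\end{equation}
Like the propagator of a quantum graph, this is a diagonal matrix of phases
times a fixed unitary matrix. Our assumption on the fields is a local version
of the rational independence usually imposed on bond lengths.

\begin{condition}
  \label{cond:fields}
  For every $r$ and every non-zero $\nu\in\{-1,0,1\}^r$,
  \begin{equation*}
    \lim_{\delta\to0}\ \limsup_{L\to\infty}\ \frac1L\,
    \#\Big\{1\leq x\leq L:\
    \Big|\sin\Big(2\sum_{j=1}^r\nu_jh_{x+j}\Big)\Big|<\delta\Big\}=0 .
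  \end{equation*}
\end{condition}

\begin{example}
  Let the $h_x$ be independent with a common law without atoms, for instance
  Gaussian as in \cite{BKP18}. Then $\sum\nu_jh_j$ has no atoms either.
  Birkhoff's theorem, applied for all $\nu$ and all rational $\delta$, shows
  that Condition~\ref{cond:fields} holds almost surely.
\end{example}

\begin{example}
  Let $h_x=h+\lambda\cos(2\pi\gamma x+\varphi)$, with $\lambda\neq0$ and
  $\gamma$ real, algebraic and irrational. By the Gelfond--Schneider theorem
  $e^{2\pi i\gamma}$ is transcendental, so
  $z=\sum\nu_je^{2\pi i\gamma j}\neq0$. Hence $\sum\nu_jh_{x+j}$ is a constant
  plus $\lambda|z|\cos(2\pi\gamma x+\varphi')$. Since $\gamma x$ is
  equidistributed modulo one, Condition~\ref{cond:fields} holds for all $h$ and
  $\varphi$.
\end{example}

Let $\cA$ be the $C^*$-algebra of the infinite chain, the norm closure of the
local operators, and let $\tau$ be the translation from $x$ to $x+1$. For
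$\theta\in\Theta=(\mathbb{R}/2\pi\Z)^\Z$, the rule $O\mapsto U^*OU$, with $U$
as in (\ref{eq:DH}) and $2h_x=\theta_x$, makes sense on local operators. It
defines a trace-preserving automorphism $\alpha_\theta$ of $\cA$, and
\begin{equation}
  \label{eq:alpha}
  \alpha_\theta(Z_x)=X_x,\qquad
  \alpha_\theta(X_x)=X_{x-1}X_{x+1}Z_x\,e^{-i\theta_xX_x}.
\end{equation}
Both $\alpha_\theta$ and its inverse enlarge the support of an operator by at
most one site on each side.

By a {\em charge\/} we mean a finitely supported function
$\nu:\Z\to\{-1,0,1\}$. We put
\begin{equation*}
  \chi_\nu(\theta)=\exp\Big(2i\sum_x\nu_x\theta_x\Big)
\end{equation*}
and call $\theta$ {\em non-resonant\/} if $\chi_\nu(\theta)\neq1$ for all
$\nu\neq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary ensembles obtained from finite chains}
\label{sec:ensembles}

The average in (\ref{eq:main}) looks at the chain from a random point of
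space-time. What is seen from there is a sequence of fields together with a
state. Accordingly, let $\Xi$ be the set of pairs $\xi=(\theta,\omega)$, where
$\theta\in\Theta$ and $\omega$ is a state on $\cA$. With the weak-$*$ topology
on states, $\Xi$ is compact and metrizable. It carries two commuting
homeomorphisms,
\begin{equation*}
  \mathsf{s}(\theta,\omega)=(\theta_{\cdot+1},\omega\circ\tau),\qquad
  \mathsf{t}(\theta,\omega)=(\theta,\omega\circ\alpha_\theta).
\end{equation*}

\begin{definition}
  A {\em stationary ensemble\/} is a Borel probability measure $\PP$ on $\Xi$
  which is invariant under $\mathsf{s}$ and $\mathsf{t}$, and for which
  $\theta$ is almost surely non-resonant.
\end{definition}

Denote by $d_r(\omega)$ the norm of the restriction of $\omega-\tr$ to the
sites $0,\dots,r-1$. This is a continuous function on $\Xi$.

\begin{lemma}
  \label{lem:limit}
  Assume Condition~\ref{cond:fields}. Let $U_n$ be the evolution operators of
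  chains with $L_n\to\infty$ and $J_n,b_n\to\pi/4$, let $\rho_n$ be density
  matrices of these chains, and let $N_n\to\infty$. Then there is a stationary
  ensemble $\PP$ such that, along a subsequence,
  \begin{equation*}
    \frac1{N_n}\sum_{t=0}^{N_n-1}\Delta_r\big(U_n^t\rho_nU_n^{-t}\big)
    \to\int d_r(\omega)\,d\PP .
  \end{equation*}
\end{lemma}

\begin{proof}
  For a site $x$ of the $n$-th ring and a time $t$, define
  $\xi_{x,t}=(\theta,\omega)$ as follows. Put $\theta_y=2h_{x+y}$, with the
  index reduced to $\{1,\dots,L_n\}$. Identify each integer
  $y\in(-L_n/2,L_n/2]$ with the site $x+y$ of the ring, and let $\omega$ be
  $U_n^t\rho_nU_n^{-t}$ on these sites, tensored with the trace on the others.
  Let $\PP_n$ be the average of the point masses at $\xi_{x,t}$ over all $x$
  and $0\leq t<N_n$. For large $n$ the left-hand side above equals
  $\int d_r\,d\PP_n$. Let $\PP$ be a weak limit point of the $\PP_n$.

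  Let $f$ be a polynomial in finitely many of the functions $e^{\pm i\theta_y}$
  and $\omega(O)$, with $O$ local. Such $f$ are dense in $C(\Xi)$. For large
  $n$ we have, uniformly in $x$ and $t$,
  \begin{equation*}
    f(\mathsf{s}\xi_{x,t})=f(\xi_{x+1,t}),\qquad
    f(\mathsf{t}\xi_{x,t})=f(\xi_{x,t+1})+o(1),
  \end{equation*}
  because $U_n^*OU_n$ involves only a bounded number of the local factors of
  $U_n$. Summing over $x$ and $t$ shows that $\PP$ is invariant.

  Finally, let $\nu\neq0$. The set where $|\sin(\sum\nu_y\theta_y)|<\delta$ is
  open, so its $\PP$-measure is at most the upper limit of its
  $\PP_n$-measures. By Condition~\ref{cond:fields} this bound tends to zero
  with $\delta$. Thus $\chi_\nu\neq1$ almost surely.
\end{proof}

From here to the end of Section~\ref{sec:order} we fix a stationary ensemble.
Our aim is to show that $\omega=\tr$ almost surely.

We allow observables to depend on $\xi$. Let $\fA$ be the $*$-algebra of
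bounded Borel functions $A:\Xi\to\cA$ whose values are supported in some finite
interval, depending on $A$ only. We write $\|A\|$ for the supremum norm and
$\cC$ for the central subalgebra of scalar functions. There are two natural
states on $\fA$,
\begin{equation*}
  \E(A)=\int\omega\big(A(\xi)\big)\,d\PP,\qquad
  \E_0(A)=\int\tr A(\xi)\,d\PP .
\end{equation*}
Both are invariant under the commuting automorphisms
\begin{equation*}
  (\bS A)(\xi)=\tau\big(A(\mathsf{s}\xi)\big),\qquad
  (\bT A)(\xi)=\alpha_\theta\big(A(\mathsf{t}\xi)\big),\qquad \bR=\bS\bT .
\end{equation*}
These are the translations in space, in time and along a light ray. We shall
prove that $\E=\E_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Observables on light rays}
\label{sec:rays}

For $x,t\in\Z$ define the {\em spin\/}
$\sigma(x,t)=\bS^x\bT^tZ_0=\alpha_\theta^t(Z_x)$. It is a self-adjoint
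involution in $\fA$. Since $\sigma(x,0)=Z_x$ and $\sigma(x,1)=X_x$, the spins
and $\cC$ generate $\fA$.

\begin{lemma}
  \label{lem:relations}
  The spins $\sigma(x,t)$ and $\sigma(y,s)$ commute if $|x-y|\geq|t-s|$, and
  anticommute if $|x-y|=|t-s|-1$. Moreover,
  \begin{equation}
    \label{eq:motion}
    \sigma(x\mp1,t)\,\sigma(x,t+1)
    =\sigma(x\pm1,t)\,\sigma(x,t-1)\,e^{-i\theta_x\sigma(x,t)} .
  \end{equation}
\end{lemma}

\begin{proof}
  We may take $t\geq s=0$, so that $\sigma(y,s)=Z_y$. The cases $t=0,1$ are
  clear. For $t\geq2$, induction using (\ref{eq:alpha}) gives
  $\sigma(x,t)=X_{x-t+1}BX_{x+t-1}$, with $B$ supported strictly between the
  two end sites. The commutation rules follow. For $t=1$, equation
  (\ref{eq:motion}) is the second formula in (\ref{eq:alpha}), and applying
  powers of $\bT$ gives it for all $t$.
\end{proof}

The {\em $k$-th ray\/} consists of the spins $\sigma_k(x)=\sigma(x,x+k)$,
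$x\in\Z$. Thus $\bR\sigma_k(x)=\sigma_k(x+1)$ and
$\bT\sigma_k(x)=\sigma_{k+1}(x)$. By Lemma~\ref{lem:relations}, spins on the
same ray commute, and
\begin{align}
  \label{eq:adjacent}
  &\sigma_k(x),\ \sigma_{k+1}(y)\ \mbox{ anticommute for $y\geq x$ and commute
    for $y<x$},\\
  \label{eq:far}
  &\sigma_j(x),\ \sigma_k(y)\ \mbox{ commute for $j\leq k$ and
    $y\leq x-(k-j)$}.
\end{align}
Put
\begin{equation*}
  X_k^+(x)=\sigma_{k+1}(x-1)\,\sigma_{k+1}(x),\qquad
  X_k^-(x)=\sigma_{k-1}(x)\,\sigma_{k-1}(x+1).
\end{equation*}
By (\ref{eq:adjacent}), $X_k^\pm(x)$ anticommutes with $\sigma_k(x)$ and
commutes with the other spins of the $k$-th ray. For either sign, therefore,
the operators $\sigma_k(x)$ and $X_k^\pm(x)$ are the Pauli matrices of a new
spin chain. Equation (\ref{eq:motion}) says that the two choices differ by a
rotation at each site,
\begin{equation}
  \label{eq:rotation}
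  X_k^+(x)=X_k^-(x)\,e^{-i\theta_x\sigma_k(x)} .
\end{equation}
Together with $\cC$ they generate the same algebra, which we denote by $\fA_k$.

This chain has two spin-flip automorphisms $\eta_k^+$ and $\eta_k^-$, given by
conjugation with $\prod_xX_k^\pm(x)$ over a sufficiently long interval. An
element $A\in\fA_k$ is {\em $\eta_k^\pm$-even\/} if $\eta_k^\pm A=A$, and
{\em $\eta_k^\pm$-odd\/} if $\eta_k^\pm A=-A$.

We say that $A\in\fA_k$ {\em has charge\/} $\nu$ if it is a $\cC$-linear
combination of products whose factor at the site $x$ is
$(1+\nu_x\sigma_k(x))X_k^-(x)$ when $\nu_x\neq0$, and is $1$ or $\sigma_k(x)$
when $\nu_x=0$. Every element of $\fA_k$ is a finite sum of such components, and
components of different charge are orthogonal for the trace. A sum of
components of non-zero charge is called {\em off-diagonal}. By
(\ref{eq:rotation}) we have $X_k^+(x)X_k^-(x)=e^{i\theta_x\sigma_k(x)}$, whence
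\begin{equation}
  \label{eq:charge}
  \eta_k^+\eta_k^-A=\chi_\nu A\qquad\mbox{if $A$ has charge $\nu$}.
\end{equation}

To compare neighbouring chains we use, for finite sets $I,I'\subset\Z$, the
monomials
\begin{equation*}
  M_k(I,I')=\prod_{x\in I}\sigma_k(x)\prod_{y\in I'}\sigma_{k+1}(y).
\end{equation*}

\begin{lemma}
  \label{lem:monomials}
  The monomials $M_k(I,I')$ have the following properties.
  \begin{enumerate}
  \item At each $\xi$ they are orthonormal with respect to $\tr$.
  \item Those with $|I'|$ even span $\fA_k$ over $\cC$. The flip $\eta_k^+$
    multiplies them by $(-1)^{|I|}$. In $\fA_k$ they have charge zero if
    $I'=\emptyset$ and are off-diagonal otherwise.
  \item Those with $|I|$ even span $\fA_{k+1}$ over $\cC$. The flip
    $\eta_{k+1}^-$ multiplies them by $(-1)^{|I'|}$. In $\fA_{k+1}$ they have
    charge zero if $I=\emptyset$ and are off-diagonal otherwise.
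  \end{enumerate}
\end{lemma}

\begin{proof}
  Up to sign, monomials multiply by taking symmetric differences of the sets.
  For part 1 it is therefore enough to show that a non-trivial monomial is
  traceless. It anticommutes with $X_k^+(x)$ if $x\in I$, and with
  $X_{k+1}^-(y)$ if $y\in I'$, so this is the case.

  The products of an even number of spins of the ray $k+1$ are exactly the
  products of the $X_k^+(x)$. This gives part 2. Likewise the products of an
  even number of spins of the ray $k$ are exactly the products of the
  $X_{k+1}^-(x)$, which gives part 3.
\end{proof}

In particular, the $\eta_k^+$-even part of $\fA_k$ coincides with the
$\eta_{k+1}^-$-even part of $\fA_{k+1}$. This is the Kramers--Wannier duality:
the spins of one ray are the disorder variables, in the sense of \cite{KC71},
of the next.

Last, we consider several rays at once. For $a<m$ let $\fB[a,m]$ be the algebra
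generated by $\cC$ and the rays $a,\dots,m$. It is spanned by {\em words}, that
is, products of a function in $\cC$ and finitely many spins of these rays. We
call a word {\em even\/} or {\em odd\/} according to the number of its letters
from the top ray $m$.

\begin{lemma}
  \label{lem:words}
  An even word of $\fB[a,m]$ lies in $\fB[a,m-1]$ if $m\geq a+2$, and in
  $\fA_a$ if $m=a+1$. An odd word is traceless at each $\xi$.
\end{lemma}

\begin{proof}
  Choose $y$ far to the left of all letters of the word. By (\ref{eq:far}),
  $\sigma_m(y)$ commutes with each of them. An even word is therefore unchanged
  if every letter $\sigma_m(x)$ is replaced by
  \begin{equation*}
    \sigma_m(y)\sigma_m(x)=\prod_{y<z\leq x}X_{m-1}^+(z)
    \in\fA_{m-1}\subset\fB[m-2,m-1].
  \end{equation*}
  This proves the first assertion. By (\ref{eq:adjacent}) and (\ref{eq:far}),
  $\sigma_{m-1}(y)$ anticommutes with the letters from the ray $m$ and commutes
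  with all the others. So it anticommutes with an odd word, whose trace must
  then vanish.
\end{proof}

\begin{remark}
  \label{rem:mirror}
  Lemma~\ref{lem:relations} is symmetric under reflection of space. The
  definitions above and Lemmas~\ref{lem:monomials} and \ref{lem:words}
  therefore apply to the opposite rays $\wh\sigma_k(x)=\sigma(-x,x+k)$, with
  $\theta_{-x}$ in place of $\theta_x$. We mark the corresponding objects with
  a hat. The translation $\bR$ moves across these rays, since
  $\bR\wh\sigma_k(x)=\wh\sigma_{k+2}(x-1)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variance of an observable along a ray}
\label{sec:variance}

For $A\in\fA$ put $A_n=n^{-1}\sum_{j=1}^n\bR^jA$. Invariance of $\E$ and the
Cauchy--Schwarz inequality give, for every $n$,
\begin{equation}
  \label{eq:majorant}
  |\E(A)|^2=|\E(A_n)|^2\leq\E(A_n^*A_n)
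  =\frac1{n^2}\sum_{j,l=1}^n\E\big((\bR^jA)^*\,\bR^lA\big).
\end{equation}
This is the counterpart of the majorant in \cite[Section 5]{BKS07}, except that
it still involves the unknown state. We would like to replace it by the tracial
quantity
\begin{equation*}
  K_n(A)=\E_0(A_n^*A_n).
\end{equation*}
The replacement turns out to be exact, because a product of two odd words is
even.

\begin{lemma}
  \label{lem:reduction}
  Suppose that
  \begin{enumerate}
  \item[(a)] $K_n(A)\to0$ whenever $\tr A(\xi)=0$ for all $\xi$;
  \item[(b)] $\E=\E_0$ on $\fA_0$.
  \end{enumerate}
  Then $\E=\E_0$ on $\fA$.
\end{lemma}

\begin{proof}
  We show by induction on $m\geq1$ that $\E=\E_0$ on $\fB[0,m]$. By
  Lemma~\ref{lem:words} the two states agree on even words; here we use (b) if
  $m=1$ and the induction hypothesis if $m\geq2$. Let $A$ be an odd word. Each
  $(\bR^jA)^*\,\bR^lA$ is an even word, so (\ref{eq:majorant}) becomes
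  $|\E(A)|^2\leq K_n(A)$. As $A$ is traceless, (a) gives $\E(A)=0=\E_0(A)$.
  This completes the induction. Finally, every element of $\fA$ lies in
  $\fB[-m,m]=\bT^{-m}\fB[0,2m]$ for some $m$, and both states are
  $\bT$-invariant.
\end{proof}

The next two sections establish (a) and (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tracial terms}
\label{sec:tracial}

Statement (a) is the ergodicity of the infinite-temperature state along light
rays. For one-site observables such correlations were computed in
\cite{BKP19b}. We need all local observables, with random coefficients, but no
rate of decay.

\begin{lemma}
  \label{lem:tracial}
  If $A\in\fA$ and $\tr A(\xi)=0$ for all $\xi$, then $K_n(A)\to0$.
\end{lemma}

\begin{proof}
  Let $\cH$ be the Hilbert space obtained from $\fA$ with the inner product
  $\E_0(A^*B)$. The map $\bR$ is unitary on it. By the $L^2$ ergodic theorem,
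  $A_n$ converges to the projection of $A$ onto the invariant vectors. Since
  $A$ is orthogonal to the scalar functions, it suffices to show that every
  invariant vector $\Psi$ is a scalar function.

  We use the opposite rays of Remark~\ref{rem:mirror}. Let $\cH[a,m]$ be the
  closure of $\wh\fB[a,m]$; an infinite endpoint means the closure of the
  union. Then $\bR\cH[a,m]=\cH[a+2,m+2]$. So the distance from $\Psi$ to
  $\cH[-\infty,a]$ has period two in $a$. It tends to zero as $a\to\infty$, and
  hence it vanishes. The same argument applies to $\cH[a,\infty]$. Thus
  \begin{equation*}
    \Psi\in\cH[-\infty,a]\cap\cH[a,\infty]\qquad\mbox{for all }a .
  \end{equation*}

  Let $Q_a$ be the orthogonal projection onto $\cH[-\infty,a]$. By
  Lemma~\ref{lem:words}, $Q_{m-1}$ fixes the even words of $\wh\fB[a,m]$. It
  annihilates the odd ones, since their product with a word in lower rays is an
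  odd word of a possibly wider strip. It follows that
  $Q_a=Q_aQ_{a+1}\cdots Q_{m-1}$ maps $\cH[a,m]$ into the closure of
  $\wh\fA_a$, for every $m>a$. Therefore $\Psi=Q_a\Psi$ lies in the closure of
  $\wh\fA_a$, for every $a$.

  Now expand $\Psi$ in the monomials $\wh M_a(I,I')$, with coefficients in
  $L^2(\PP)$. Since $\Psi$ lies in the closures of both $\wh\fA_a$ and
  $\wh\fA_{a+1}$, Lemma~\ref{lem:monomials} shows that only even $|I|$ and
  $|I'|$ occur. So $\Psi$ is fixed by $\wh\eta_a^+$ and by $\wh\eta_{a+1}^-$.
  As $a$ is arbitrary, $\Psi$ is fixed by each product
  $\wh\eta_a^+\wh\eta_a^-$. By (\ref{eq:charge}) and non-resonance it has
  charge zero on every ray. Charge zero on the ray $a$ forces $I'=\emptyset$,
  and charge zero on the ray $a+1$ forces $I=\emptyset$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order parameters}
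\label{sec:order}

To prove (b) we show that the state breaks neither of the flips $\eta_0^\pm$.
Everything takes place in the algebra $\fB=\fB[0,1]$ of two rays, which
contains $\fA_0$ and $\fA_1$ and is preserved by $\bR$.

We call a linear functional $F$ on $\fB$ {\em dominated\/} if
$|F(A)|^2\leq\E(A^*A)$ for all $A\in\fB$. It is {\em stationary\/} if
$F\circ\bR=F$ on $\fB$ and $F\circ\bT=F$ on $\fA_0$. It is
{\em $\eta^\pm$-symmetric\/} if it vanishes on the $\eta_0^\pm$-odd elements of
$\fA_0$, or equivalently if $F\circ\eta_0^\pm=F$ on $\fA_0$.

\begin{lemma}
  \label{lem:dephasing}
  A dominated functional $F$ which is both $\eta^+$-symmetric and
  $\eta^-$-symmetric vanishes on the off-diagonal elements of $\fA_0$.
\end{lemma}

\begin{proof}
  Let $A$ have charge $\nu\neq0$. By (\ref{eq:charge}),
  $F\big((1-\chi_\nu)fA\big)=0$ for all $f\in\cC$. Take $f=(1-\chi_\nu)^{-1}$
  where $|1-\chi_\nu|>\delta$, and $f=0$ elsewhere. Then
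  \begin{equation*}
    |F(A)|^2=\big|F\big(1_{\{|1-\chi_\nu|\leq\delta\}}A\big)\big|^2
    \leq\|A\|^2\,\PP\big(|1-\chi_\nu|\leq\delta\big),
  \end{equation*}
  and the right-hand side tends to zero with $\delta$ by non-resonance.
\end{proof}

The next lemma says that in a stationary situation the two flips are broken by
the same amount.

\begin{lemma}
  \label{lem:balance}
  A dominated stationary functional $F$ is $\eta^+$-symmetric if and only if it
  is $\eta^-$-symmetric.
\end{lemma}

\begin{proof}
  Fix $n\geq1$. Let $W$ be the algebra generated by $\cC$ and by $\sigma_0(x)$
  and $X_0^\pm(x)$ for $1\leq x\leq n$. Let $V$ be generated by $\cC$, by
  $\sigma_0(x)$ for $0\leq x\leq n$, and by $X_0^\pm(x)$ for $1\leq x\leq n-1$.
  By (\ref{eq:rotation}) the choice of sign does not matter, and both algebras
  are preserved by both flips. We write $W^\pm_{\rm ev}$ and
  $W^\pm_{\rm odd}$ for the $\eta_0^\pm$-even and $\eta_0^\pm$-odd parts of
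  $W$, and similarly for $V$.

  For a subspace $Y\subset\fB$ put
  \begin{equation*}
    \Phi(Y)=\sup\big\{|F(A)|^2:\ A\in Y,\ \E_0(A^*A)\leq1\big\}.
  \end{equation*}
  At each $\xi$ the elements of $V$ and $W$ lie in a matrix algebra of size
  $2^{n+1}$. They therefore satisfy $\E(A^*A)\leq2^{n+1}\E_0(A^*A)$, so
  $\Phi(V)$ and $\Phi(W)$ are finite. Even and odd parts are orthogonal for
  $\E_0$. Hence, for either sign,
  \begin{equation}
    \label{eq:pythagoras}
    \Phi(V)+\Phi(W)=\Phi(V^\pm_{\rm ev})+\Phi(W^\pm_{\rm ev})
    +\Phi(V^\pm_{\rm odd})+\Phi(W^\pm_{\rm odd}).
  \end{equation}

  The duality exchanges the two kinds of window:
  \begin{equation*}
    W^+_{\rm ev}=\bT V^-_{\rm ev},\qquad \bR V^+_{\rm ev}=\bT W^-_{\rm ev}.
  \end{equation*}
  Indeed, all four spaces are spanned by monomials $M_0(I,I')$ with $|I|$ and
  $|I'|$ even. On both sides of the first identity the constraints are
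  $I\subset[1,n]$, $I'\subset[0,n]$. On both sides of the second they are
  $I\subset[1,n+1]$, $I'\subset[1,n]$.

  Since $F$ is stationary and $\E_0$ is invariant, we obtain
  $\Phi(W^+_{\rm ev})=\Phi(V^-_{\rm ev})$ and
  $\Phi(V^+_{\rm ev})=\Phi(W^-_{\rm ev})$. Then (\ref{eq:pythagoras}) gives
  \begin{equation*}
    \Phi(V^+_{\rm odd})+\Phi(W^+_{\rm odd})
    =\Phi(V^-_{\rm odd})+\Phi(W^-_{\rm odd}).
  \end{equation*}
  If one side vanishes for all $n$, so does the other. The lemma follows,
  because any element of $\fA_0$ is moved into $W$, for large $n$, by a power
  of $\bR$.
\end{proof}

It remains to split $\E$ into two stationary parts, each having one of the
symmetries. We use two known ideas. The first is that ergodic averages in an
asymptotically abelian system are central; see \cite[Section 4.3]{BR87}. The
second is that an order parameter and a disorder parameter exclude one another,
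which Levin \cite{Lev20} proved for gapped Ising-symmetric chains. The forms of
these ideas that we need are proved below.

\begin{lemma}
  \label{lem:split}
  On $\fB$ one can write $\E=F^++F^-$, where $F^\pm$ is dominated, stationary
  and $\eta^\pm$-symmetric.
\end{lemma}

\begin{proof}
  Let $\fB$ act in the GNS representation of $\E$, with cyclic vector $\Omega$.
  Thus $\E(A)=\langle\Omega,A\Omega\rangle$, and $A$ acts with norm at most
  $\|A\|$. Let $R$ be the unitary operator $A\Omega\mapsto(\bR A)\Omega$, and
  let $\Pi$ be the projection onto its invariant vectors. Let $\cZ$ consist of
  the operators in the centre of the von Neumann algebra $\fB''$ which commute
  with $R$. It is an abelian von Neumann algebra. Since $\Omega$ is cyclic, an
  element of $\cZ$ that annihilates $\Omega$ is zero. For a projection
  $e\in\cZ$, the functional
  \begin{equation*}
    F_e(A)=\langle e\Omega,A\Omega\rangle
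  \end{equation*}
  is dominated and $\bR$-invariant.

  \smallskip\noindent{\em Step 1: averages along a ray are central.}
  Let $A\in\fA_0$ and $B\in\fB$. For large positive $x$, both $\sigma_0(x)$ and
  $X_0^+(x)$ commute with $B$, by (\ref{eq:adjacent}). So $\bR^jA$ commutes
  with $B$ for large $j$, and the $L^2$ ergodic theorem gives
  $A_nB\Omega\to B\Pi A\Omega$. The bounded sequence $A_n$ therefore converges
  strongly to an operator $\wb A$ with
  \begin{equation}
    \label{eq:bar}
    \wb A\,B\Omega=B\,\Pi A\Omega\qquad(B\in\fB).
  \end{equation}
  The limit lies in $\fB''$ and commutes with $\fB$ and with $R$, so
  $\wb A\in\cZ$.

  If $A\in\fA_1$ we average in the opposite direction. For large negative $x$,
  both $\sigma_1(x)$ and $X_1^-(x)$ commute with $B$. Hence
  $n^{-1}\sum_{j=1}^n\bR^{-j}A$ converges strongly to an operator
  $\wb A\in\cZ$, which again satisfies (\ref{eq:bar}). In both cases
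  $\wb{A^*}=(\wb A)^*$. Also, since $C^*\Omega$ is an invariant vector for
  $C\in\cZ$,
  \begin{equation}
    \label{eq:replace}
    \langle\Omega,CA\Omega\rangle=\langle\Omega,C\wb A\,\Omega\rangle
    \qquad(C\in\cZ).
  \end{equation}

  For $k=0,1$ let $q_k^\pm\in\cZ$ be the projection onto the common kernel of
  the operators $\wb A$, where $A$ runs over the $\eta_k^\pm$-odd elements of
  $\fA_k$. It represents the event that $\eta_k^\pm$ is unbroken. By
  (\ref{eq:replace}),
  \begin{equation}
    \label{eq:unbroken}
    F_e\mbox{ is $\eta^\pm$-symmetric whenever }e\leq q_0^\pm .
  \end{equation}

  \smallskip\noindent{\em Step 2: $1-q_0^+\leq q_1^-$.}
  Let $A\in\fA_0$ be $\eta_0^+$-odd and let $B\in\fA_1$ be $\eta_1^-$-odd. The
  monomials of $A$ contain an odd number of spins of the ray $0$, and those of
  $B$ contain an odd number of spins of the ray $1$. By (\ref{eq:adjacent}),
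  $A$ anticommutes with $\bR^jB$ for all large positive $j$. For such $j$ and
  for $C\in\cZ$,
  \begin{equation*}
    \langle\Omega,CA\,R^jB\Omega\rangle=-\langle R^jB^*\Omega,CA\Omega\rangle .
  \end{equation*}
  Averaging over $j$ and using (\ref{eq:bar}) and (\ref{eq:replace}), we find
  $\langle\Omega,C\wb B\,\wb A\,\Omega\rangle
  =-\langle\Omega,C\wb B\,\wb A\,\Omega\rangle$. The choice
  $C=(\wb B\,\wb A)^*$ gives $\wb B\,\wb A=0$. The operators $\wb A$ form a
  family closed under adjoints, so their ranges span a dense subspace of the
  range of $1-q_0^+$. Every $\wb B$ vanishes there, which is the claim.

  \smallskip\noindent{\em Step 3: $q_0^+q_0^-\leq q_1^-$.}
  Put $e=q_0^+q_0^-$. By (\ref{eq:unbroken}) and Lemma~\ref{lem:dephasing},
  $F_e$ vanishes on the off-diagonal elements of $\fA_0$. Let $B\in\fA_1$ be
  $\eta_1^-$-odd and write $B=\sigma_1(0)B'$. Then $B'$ is $\eta_1^-$-even, so
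  $B'\in\fA_0$, and for $j\geq1$
  \begin{equation*}
    B^*\,\bR^jB=(B')^*\,X_0^+(1)X_0^+(2)\cdots X_0^+(j)\,\bR^jB'\in\fA_0 .
  \end{equation*}
  For large $j$, the operators $B'$ and $\bR^jB'$ act trivially at the site
  $\lfloor j/2\rfloor$ of the chain $\fA_0$, and the string between them flips
  that site. The product is therefore off-diagonal, and
  \begin{equation*}
    0=F_e(B^*\,\bR^jB)=\langle eB\Omega,R^jB\Omega\rangle .
  \end{equation*}
  We average over $j$. Since $e$ commutes with $\Pi$, the limit is
  $\|e\Pi B\Omega\|^2=\|e\wb B\,\Omega\|^2$. Hence $e\wb B=0$, which is the
  claim.

  Steps 2 and 3 together give
  \begin{equation}
    \label{eq:monotone}
    q_0^-=q_0^-q_0^++q_0^-(1-q_0^+)\leq q_1^- .
  \end{equation}

  \smallskip\noindent{\em Step 4: stationarity forces equality.}
  Let $\cH_k$ be the closure of $\fA_k\Omega$. Since $\E\circ\bT=\E$, the map
  $\Gamma:A\Omega\mapsto(\bT A)\Omega$ is unitary from $\cH_0$ onto $\cH_1$. It
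  intertwines the restrictions of $R$, and hence those of $\Pi$. By
  (\ref{eq:bar}), $\cH_k$ reduces $\wb A$ for every $A\in\fA_k$, and
  $\Gamma\wb A=\wb{\bT A}\,\Gamma$ on $\cH_0$ for $A\in\fA_0$. Moreover $\bT$
  maps the $\eta_0^-$-odd elements onto the $\eta_1^-$-odd ones. So $\cH_k$
  reduces $q_k^-$, and $\Gamma q_0^-=q_1^-\Gamma$ on $\cH_0$. Thus
  \begin{equation}
    \label{eq:transfer}
    \langle q_1^-\Omega,(\bT A)\Omega\rangle=\langle q_0^-\Omega,A\Omega\rangle
    \qquad(A\in\fA_0).
  \end{equation}
  By (\ref{eq:monotone}), $q_1^--q_0^-$ is a projection in $\cZ$. Taking $A=1$
  shows that it annihilates $\Omega$, so $q_0^-=q_1^-$. Call this projection
  $q$.

  Put $F^-=F_q$ and $F^+=F_{1-q}$. By (\ref{eq:transfer}) the first is
  stationary, and so is the second, being $\E-F^-$. We have $q=q_0^-$ and, by
  Step 2, $1-q\leq q_0^+$. The two symmetries now follow from
  (\ref{eq:unbroken}).
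\end{proof}

\begin{lemma}
  \label{lem:ray}
  The states $\E$ and $\E_0$ agree on $\fA_0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:balance}, each of $F^+$ and $F^-$ has both symmetries, and
  hence so does $\E$. By Lemma~\ref{lem:dephasing}, $\E$ vanishes on the
  off-diagonal elements of $\fA_0$. By $\bT$-invariance it also vanishes on
  those of $\fA_1$.

  Consider $A=fM_0(I,I')$ with $f\in\cC$ and $|I'|$ even. If $I'\neq\emptyset$,
  then $A$ is off-diagonal in $\fA_0$. If $|I|$ is odd, then $A$ is
  $\eta_0^+$-odd. If $|I|$ is even and non-zero, then $A$ is off-diagonal in
  $\fA_1$. In each of these cases $\E(A)=0=\E_0(A)$. In the remaining case
  $A=f$, and both states give $\int f\,d\PP$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proof of thermalization}
\label{sec:completion}

Both hypotheses of Lemma~\ref{lem:reduction} have now been verified, and we can
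classify the stationary ensembles.

\begin{theorem}{\bf (Uniqueness of the stationary state)}
  \label{thm:unique}
  In every stationary ensemble, $\omega=\tr$ almost surely.
\end{theorem}

\begin{proof}
  Lemmas~\ref{lem:reduction}, \ref{lem:tracial} and \ref{lem:ray} give
  $\E=\E_0$. Thus $\int f\,(\omega(O)-\tr O)\,d\PP=0$ for every $f\in\cC$ and
  every local $O$. So $\omega(O)=\tr O$ almost surely, and it remains to let
  $O$ run over the countably many products of Pauli matrices.
\end{proof}

\begin{theorem}{\bf (Strong eigenstate thermalization)}
  \label{thm:eth}
  Let the fields satisfy Condition~\ref{cond:fields}, and let $r\geq1$ and
  $\eps>0$. There is an $n_0$ such that the following holds whenever
  $L\geq n_0$ and $|J-\pi/4|+|b-\pi/4|\leq1/n_0$.
  \begin{enumerate}
  \item For every density matrix $\rho$ and every $N\geq n_0$,
    \begin{equation*}
      \frac1N\sum_{t=0}^{N-1}\Delta_r\big(U^t\rho\,U^{-t}\big)\leq\eps .
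    \end{equation*}
    In particular $\Delta_r\leq\eps$ in every eigenstate of $U$.
  \item For every orthonormal eigenbasis $\{\psi_j\}$ of $U$, and all operators
    $O_x$ acting on the sites $x,\dots,x+r-1$ with $\|O_x\|\leq1$,
    \begin{equation*}
      \max_{j,l}\ \frac1L\sum_{x=1}^L
      \big|\langle\psi_j,O_x\psi_l\rangle-\delta_{jl}\tr O_x\big|\leq2\eps .
    \end{equation*}
  \end{enumerate}
  Consequently (\ref{eq:main}) and (\ref{eq:eth}) hold for the self-dual chain.
\end{theorem}

\begin{proof}
  If part 1 failed for every $n_0$, there would be sequences as in
  Lemma~\ref{lem:limit} along which the average exceeds $\eps$. That lemma
  would give a stationary ensemble with $\int d_r\,d\PP\geq\eps$, contradicting
  Theorem~\ref{thm:unique}.

  For $j=l$, part 2 follows at once from part 1. For $j\neq l$, let
  $\phi_c(t)=U^t(\psi_j+c\psi_l)/\sqrt2$, where $c\in\{\pm1,\pm i\}$. By
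  polarization, and because $\sum_c\bar c=0$,
  \begin{equation*}
    \langle U^t\psi_j,O_xU^t\psi_l\rangle
    =\frac12\sum_c\bar c\,
    \big(\langle\phi_c(t),O_x\phi_c(t)\rangle-\tr O_x\big).
  \end{equation*}
  The left-hand side has modulus $|\langle\psi_j,O_x\psi_l\rangle|$ for all
  $t$. We take absolute values, average over $x$ and $0\leq t<n_0$, and apply
  part 1 to the four initial states $\phi_c(0)$.
\end{proof}

\begin{remark}
  Neither the relaxation time $n_0$ nor the allowed distance from the self-dual
  point depends on $L$. Both depend on $r$, on $\eps$ and on the sequence of
  fields.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scars in a uniform field}
\label{sec:scars}

If the field is uniform, then $\chi_\nu=1$ whenever $\sum\nu_x=0$, and the proof
of Lemma~\ref{lem:dephasing} breaks down. So does the conclusion of
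Theorem~\ref{thm:eth}. The gates in \cite{LDPG24} were designed to produce
scars. The uniform self-dual chain has them without any modification.

\begin{theorem}{\bf (Scars)}
  \label{thm:scars}
  Let $J=b=\pi/4$, let $h_x=h$ for all $x$, and let $L\geq4$ be even. Then $U$
  has an eigenstate in which $\Delta_2\geq1/4$.
\end{theorem}

\begin{proof}
  Let $|-\rangle=(|0\rangle-|1\rangle)/\sqrt2$, and consider the two-spin state
  \begin{equation*}
    \beta=CZ_{1,2}\,|-\rangle|-\rangle
    =\tfrac12\big(|00\rangle-|01\rangle-|10\rangle-|11\rangle\big).
  \end{equation*}
  It is symmetric and maximally entangled, and the two-spin version of $H$
  multiplies it by $-1$. It satisfies $X_1Z_2\beta=Z_1X_2\beta=-\beta$, and
  therefore
  \begin{equation}
    \label{eq:echo}
    e^{-ihX_1}\beta=e^{ihZ_2}\beta .
  \end{equation}
  Define
  \begin{equation*}
    \psi_\pm=\prod_{x\ \rm even}e^{-ihZ_x}\,CZ_{x,x\pm1}\ |-\rangle^{\otimes L}.
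  \end{equation*}
  Each of these is a product of $L/2$ copies of $\beta$, rotated at the even
  sites. Since $He^{-ihZ_x}=e^{-ihX_x}H$, equation (\ref{eq:echo}) gives
  \begin{equation*}
    H\psi_\pm=(-1)^{L/2}\prod_{y\ \rm odd}e^{ihZ_y}
    \prod_{x\ \rm even}CZ_{x,x\pm1}\ |-\rangle^{\otimes L}.
  \end{equation*}
  Now apply $D$. Its fields cancel the rotations at the odd sites and restore
  those at the even sites. Its factors $CZ$ remove the existing pairs and
  create the complementary ones. Thus $U\psi_\pm=(-1)^{L/2}\psi_\mp$.

  The overlap of the two states is positive:
  \begin{equation*}
    s=\langle\psi_+,\psi_-\rangle
    =2^{-L}\sum_{u\in\{0,1\}^L}(-1)^{\sum u_xu_{x+1}}=2^{1-L/2}.
  \end{equation*}
  So $\psi=(\psi_++\psi_-)/\sqrt{2+2s}$ is a normalized eigenvector of $U$.

  For even $x$ take the traceless operator $O_x=Z_xX_{x+1}$. We have
  $O_x\psi_+=-\psi_+$. In $\psi_-$ the sites $x$ and $x+1$ belong to different
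  maximally entangled pairs, so $\langle\psi_-,O_x\psi_-\rangle=0$. Hence
  \begin{equation*}
    \langle\psi,O_x\psi\rangle=-\frac{1+2s}{2+2s}\leq-\frac12 .
  \end{equation*}
  Half of the terms in (\ref{eq:Delta}), with $r=2$, are therefore at least
  $1/2$.
\end{proof}

\begin{remark}
  By Theorems~\ref{thm:eth} and \ref{thm:scars}, the strong ETH fails for the
  uniform chain, but holds almost surely after adding independent Gaussian
  fields of any fixed positive variance.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:discussion}

For spatial averages of local observables, the disordered self-dual kicked
Ising chain has no exceptional eigenstates and no exceptional initial states.
The central point is the inequality (\ref{eq:monotone}). An unbroken symmetry
passes from each light ray to the next, and in a stationary ensemble such a
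one-way implication has to be an equivalence.

Two stronger statements are expected, and we have proved neither. The first is
that the deviations in (\ref{eq:eth}) are exponentially small in $L$. Our
argument passes to the infinite chain by compactness and gives no rate. The
second is that the average over $x$ can be dropped. A deviation from
equilibrium near one site produces no long-range order along a ray, so
Section~\ref{sec:order} cannot detect it.

It would also be interesting to treat general dual-unitary circuits with random
gates, where the Kramers--Wannier structure is absent, and fields of period
greater than one, which are covered by neither Theorem~\ref{thm:eth} nor
Theorem~\ref{thm:scars}. Finally, at a fixed small distance from the self-dual
point, Theorem~\ref{thm:eth} shows that all eigenstates are thermal up to a
small error that is uniform in $L$. Whether this error tends to zero as
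$L\to\infty$ is open.

\begin{thebibliography}{99}

\bibitem{AWGG16}
M.~Akila, D.~Waltner, B.~Gutkin and T.~Guhr, Particle-time duality in the
kicked Ising spin chain, {\em J. Phys. A} {\bf 49}, 375101 (2016).

\bibitem{BKS07}
G.~Berkolaiko, J.~P.~Keating and U.~Smilansky, Quantum ergodicity for graphs
related to interval maps, {\em Commun. Math. Phys.} {\bf 273}, 137--159 (2007);
arXiv:math-ph/0607008.

\bibitem{BCP25}
B.~Bertini, P.~W.~Claeys and T.~Prosen, Exactly solvable many-body dynamics
from space-time duality, arXiv:2505.11489.

\bibitem{BKP18}
B.~Bertini, P.~Kos and T.~Prosen, Exact spectral form factor in a minimal model
of many-body quantum chaos, {\em Phys. Rev. Lett.} {\bf 121}, 264101 (2018).

\bibitem{BKP19a}
B.~Bertini, P.~Kos and T.~Prosen, Entanglement spreading in a minimal model of
maximal many-body quantum chaos, {\em Phys. Rev. X} {\bf 9}, 021033 (2019).

\bibitem{BKP19b}
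B.~Bertini, P.~Kos and T.~Prosen, Exact correlation functions for dual-unitary
lattice models in $1+1$ dimensions, {\em Phys. Rev. Lett.} {\bf 123}, 210601
(2019).

\bibitem{BKL10}
G.~Biroli, C.~Kollath and A.~M.~L\"auchli, Effect of rare fluctuations on the
thermalization of isolated quantum systems, {\em Phys. Rev. Lett.} {\bf 105},
250401 (2010).

\bibitem{BR87}
O.~Bratteli and D.~W.~Robinson, {\em Operator Algebras and Quantum Statistical
Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{CES21}
G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder, Eigenstate thermalization
hypothesis for Wigner matrices, {\em Commun. Math. Phys.} {\bf 388}, 1005--1048
(2021).

\bibitem{Deu91}
J.~M.~Deutsch, Quantum statistical mechanics in a closed system, {\em Phys.
Rev. A} {\bf 43}, 2046 (1991).

\bibitem{FP21}
F.~Fritzsch and T.~Prosen, Eigenstate thermalization in dual-unitary quantum
circuits: asymptotics of spectral functions, {\em Phys. Rev. E} {\bf 103},
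062133 (2021); arXiv:2103.11694.

\bibitem{GUWZ10}
J.~G\"utschow, S.~Uphoff, R.~F.~Werner and Z.~Zimbor\'as, Time asymptotics and
entanglement generation of Clifford quantum cellular automata, {\em J. Math.
Phys.} {\bf 51}, 015203 (2010).

\bibitem{IK25}
M.~Ippoliti {\em et al}, Infinite temperature at zero energy, preprint (2025).

\bibitem{KC71}
L.~P.~Kadanoff and H.~Ceva, Determination of an operator algebra for the
two-dimensional Ising model, {\em Phys. Rev. B} {\bf 3}, 3918 (1971).

\bibitem{KR26}
A.~Kapustin and D.~Radamovich, Chaos and thermalization in Clifford--Floquet
dynamics, arXiv:2601.00511.

\bibitem{KIH14}
H.~Kim, T.~N.~Ikeda and D.~A.~Huse, Testing whether all eigenstates obey the
eigenstate thermalization hypothesis, {\em Phys. Rev. E} {\bf 90}, 052105
(2014).

\bibitem{Lev20}
M.~Levin, Constraints on order and disorder parameters in quantum spin chains,
{\em Commun. Math. Phys.} {\bf 378}, 1081--1106 (2020); arXiv:1903.09028.

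\bibitem{LDPG24}
L.~Logari\'c, S.~Dooley, S.~Pappalardi and J.~Goold, Quantum many-body scars in
dual-unitary circuits, {\em Phys. Rev. Lett.} {\bf 132}, 010401 (2024);
arXiv:2307.06755.

\bibitem{Mor16}
T.~Mori, Weak eigenstate thermalization with large deviation bound,
arXiv:1609.09776.

\bibitem{PBCP20}
L.~Piroli, B.~Bertini, J.~I.~Cirac and T.~Prosen, Exact dynamics in
dual-unitary quantum circuits, {\em Phys. Rev. B} {\bf 101}, 094304 (2020).

\bibitem{Pro02}
T.~Prosen, General relation between quantum ergodicity and fidelity of quantum
dynamics, {\em Phys. Rev. E} {\bf 65}, 036208 (2002).

\bibitem{Sre94}
M.~Srednicki, Chaos and quantum thermalization, {\em Phys. Rev. E} {\bf 50},
888 (1994).

\bibitem{Tsu26}
N.~Tsuji, Strong eigenstate thermalization in Singer-cycle Clifford circuits,
arXiv:2611.22391.

\end{thebibliography}

\end{document}
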